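# Variance-Aware Compression of Kernel Mean Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the spectrum of a kernel decays, a mean embedding can be approximated by $n$ weighted points much faster than by independent sampling. The optimal rate is known for signed weights. For convex weights, which make the approximation a probability distribution, the general guarantees fall short of that rate by a polynomial factor. We close this gap. For every kernel and every distribution, $n$ points with convex weights achieve squared error $v_m/(\sqrt n-\sqrt{m+1})^2$, where $v_m$ is the variance left in the reproducing kernel Hilbert space after removing $m$ principal directions. We prove matching lower bounds for every spectrum and, for the compression of finite data sets, for every bounded kernel. The construction takes polynomial time and comes with a confidence bound computable from the data. We also treat equal weights and unbiased integration.

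***Keywords—*** kernel mean embedding, maximum mean discrepancy, kernel quadrature, coresets, empirical Bernstein

## 1 Introduction

Replacing a probability distribution $P$ by a measure $Q$ with $n$ atoms is a basic step in numerical integration and data summarization. When the error is the maximum mean discrepancy (MMD) of a kernel, two classical constructions are available. Independent sampling gives expected squared error $v_0/n$, where $v_0$ is the variance of the feature map. Carathéodory's theorem matches $m$ features exactly with $m+1$ atoms, which leaves a squared error of the order of the variance $v_m$ of the remaining features.

If the weights of $Q$ may be negative, the two gains can be multiplied. For a universal $c>0$, one can achieve (Dolbeault et al., 2023)
$$\mathrm{MMD}^2(Q,P)\lesssim \frac{v_{\lfloor cn\rfloor}}{n}.\tag{1}$$
However, a signed measure cannot be sampled from, and it may amplify errors in the function values. We ask whether (1) remains true when $Q$ must be a probability distribution.

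### 1.1 Notation and Background

Let $k$ be a measurable positive definite kernel on $\mathcal X$, with separable reproducing kernel Hilbert space (RKHS) $\mathcal H$. Put $\phi(x)=k(x,\cdot)$ and $\bar k=\sup_x k(x,x)$. All distributions satisfy $\int k(x,x)\,dP<\infty$. We write $Pf=\int f\,dP$ and $\mu_P=\int\phi\,dP$.

An *$n$-point rule* is a measure $Q=\sum_{i=1}^n w_i\delta_{x_i}$, whose nodes may repeat. Its error is
$$\mathrm{MMD}(Q,P)=\|\mu_Q-\mu_P\|=\sup_{\|f\|\le1}|Qf-Pf|.$$
The rule is *signed* if the weights are arbitrary reals, *convex* if they are nonnegative with sum one, and *equal-weight* if they all equal $1/n$.

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of the covariance operator of $\phi(X)$, $X\sim P$. The *residual variance* of order $m$ is
$$v_m=v_m(P)=\sum_{j>m}\sigma_j=\min_{a\in\mathcal H,\ \dim V\le m}\mathbb E\big\|\Pi_V^\perp(\phi(X)-a)\big\|^2,\tag{2}$$
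where $\Pi_V^\perp$ is the projection onto $V^\perp$. For bounded $k$ and $B\subset\mathcal X$, let
$$D_m(B)=\sup\{v_m(P):P\text{ finitely supported in }B\},\qquad D_m=D_m(\mathcal X).$$

### 1.2 Related Work

For signed weights, Bach (2017) and Belhadji et al. (2020) obtain spectral rates by randomized node selection. Bound (1) follows from the theorem of Dolbeault et al. (2023) on $L^2$ sampling numbers, which rests on the solution of the Kadison–Singer problem. Krieg and Vybíral (2023) show that the tail sum in (1) is needed even for integration.

For convex weights, the general guarantees for herding (Chen et al., 2010) and its conditional gradient variants are of Monte Carlo order in infinite dimension (Bach et al., 2012; Pronzato, 2023). Hayakawa et al. (2022, 2023) use Carathéodory reductions to obtain squared errors of the order of the spectral tail, without the factor $1/n$ in (1). Their experiments show faster convergence than their bounds. Li et al. (2024) apply related reductions to Markov chain output. Positive rules of optimal order are classical on special domains such as spheres (Mhaskar et al., 2001), but these constructions use the geometry of the domain.

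For equal weights, kernel thinning (Dwivedi and Mackey, 2022, 2024) and low-rank thinning (Carrell et al., 2025) improve on Monte Carlo through vector balancing. Their squared error bounds do not fall below order $n^{-2}$. To our knowledge, under the assumption $\sigma_j\asymp j^{-\beta}$, no earlier general bound for convex weights reaches the signed rate $n^{-\beta}$ for any $\beta>1$.

Also related is the work of Wolfer and Alquier (2022) on estimating $\mu_P$. They control the error by the RKHS variance in place of $\bar k$, note that this variance is additive in the kernel, and replace it by an empirical proxy. We use their confidence bound and proxy in Section 3. Our bounds are likewise governed by a variance, that of the kernel that remains after its leading components are removed.

The leading components are preserved by rounding under linear constraints, as in Beck and Fiala (1981) and the cube method of Deville and Tillé (2004). The idea of choosing rounding directions whose covariance is dominated by its own diagonal is due to Bansal and Garg (2017) and Bansal (2019). Our Lemma 6.1 is a deterministic form of it with an explicit constant. The lower bounds for a fixed kernel use restricted invertibility (Spielman and Srivastava, 2012), with a spectral truncation in the spirit of Naor and Youssef (2017).

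### 1.3 Main Contributions

Our main result (Theorem 2.1) answers the question affirmatively. Convex $n$-point rules achieve
$$\mathrm{MMD}^2(Q,P)\le\frac{v_m}{(\sqrt n-\sqrt{m+1})^2}\qquad\text{for each }m<n-1,$$
with no assumption on the domain, the density or the eigenfunctions.

This bound is optimal in two senses. For every spectrum, signed rules cannot improve on it in general, except for constants in the bound and in the index (Theorem 2.2). For every bounded kernel, the worst-case error of compressing a weighted data set to $64n$ points with convex weights is at most that of compressing to $n$ points with signed weights (Theorem 2.3).

The residual variance can be replaced by an empirical proxy (Theorem 3.1). For equal weights, we prove the bound $8n^{-2}\sum_{m<n}D_m$ and show that it is within a factor $O(\log n)$ of the optimum for every bounded kernel (Theorems 4.1 and 4.2).

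### 1.4 Outline

Section 2 gives the upper and lower bounds for convex weights. Section 3 treats compression of a sample, and Section 4 treats equal weights. Section 5 applies the results to Matérn and Gaussian kernels and to unbiased integration. The proofs are collected in Section 6, and the results we quote are stated in Appendix A.

## 2 Variance-Aware Rates with Convex Weights

Split the kernel into its $m$ leading principal components and a remainder. The variance splits accordingly, and the remainder carries $v_m$. We match the leading components exactly and show that these constraints barely increase the sampling error of the remainder.

**Theorem 2.1 (Variance-aware compression).** *Let $m\ge0$ and $n>m+1$. If $P$ is finitely supported, there is a convex $n$-point rule $Q$ with nodes in the support of $P$ such that*
$$\mathrm{MMD}^2(Q,P)\le\frac{v_m(P)}{(\sqrt n-\sqrt{m+1})^2}.\tag{3}$$
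*For arbitrary $P$, the infimum over convex $n$-point rules satisfies the same bound.*

For $n\ge4$, the choice $m=\lfloor n/4\rfloor-1$ gives $4v_m/n$. This is (1), with explicit constants and convex weights.

**Remark 2.1 (The constant).** Take $k(x,x')=\mathbf 1\{x=x'\}$ and $P$ uniform on $N$ points. Every convex $n$-point rule has squared error at least $1/n-1/N$, while $v_m\to1$ as $N\to\infty$. The factor multiplying $v_m$ in (3) therefore cannot be smaller than $1/n$, and it is asymptotically exact when $m/n\to0$. We do not determine the best constant when $m$ is proportional to $n$.

### 2.1 Optimality for a Given Spectrum

The following bound is of the same type as that of Krieg and Vybíral (2023). We include a short proof.

**Theorem 2.2 (Spectral lower bound).** *Let $(\tau_j)$ be nonnegative, nonincreasing and summable. There are a bounded kernel and a distribution $P$ with $\sigma_j\le\tau_j$ for all $j$ such that, for every $n$, every signed $n$-point rule satisfies*
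$$\mathrm{MMD}^2(Q,P)\ge\frac1{8n}\sum_{j>8n}\tau_j.$$

### 2.2 Optimality for a Given Kernel

Now fix a bounded kernel and consider compression of weighted data sets. Define
$$E_n^{\rm sgn}=\sup_P\ \inf_Q\ \mathrm{MMD}^2(Q,P),$$
where $P$ is finitely supported and $Q$ is a signed $n$-point rule with nodes in the support of $P$. Define $E_n^{\rm cvx}$ and $E_n^{\rm eq}$ in the same way for convex and equal-weight rules.

**Theorem 2.3 (Signed and convex compression are equivalent).** *For every bounded kernel and every $n\ge1$,*
$$\frac{D_{8n}}{16n}\le E_n^{\rm sgn}\le E_n^{\rm cvx},\qquad E_{4n}^{\rm cvx}\le\frac{D_{n-1}}n.$$
*In particular, $E_{64n}^{\rm cvx}\le E_n^{\rm sgn}\le E_n^{\rm cvx}$.*

No regularity of the sequence $(D_m)$ is assumed. The largest residual variance thus determines the compression rate of each kernel.

## 3 Rates with an Empirical Variance Proxy

Suppose that $P$ is known only through an iid sample $X_1,\dots,X_N$, with empirical measure $P_N$. Set
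$$\widehat v_m=v_m(P_N),\qquad \widehat v=\frac1{2N(N-1)}\sum_{i\ne j}\|\phi(X_i)-\phi(X_j)\|^2.$$
The first quantity is $1/N$ times the sum of all but the $m$ largest eigenvalues of the centered Gram matrix. The second is the unbiased variance proxy of Wolfer and Alquier (2022).

**Theorem 3.1 (Confidence bound with empirical variance).** *Let $k$ be bounded, $N\ge2$, $n>m+1$, $\delta\in(0,1)$ and $L=\log(4/\delta)$. Let $Q$ be the rule given by Theorem 2.1 for $P_N$. With probability at least $1-\delta$, both*
$$\mathrm{MMD}(Q,P)\le\frac{\sqrt{\widehat v_m}}{\sqrt n-\sqrt{m+1}}+\sqrt{\frac{2\widehat vL}N}+\frac{7\sqrt{\bar k}\,L}N\tag{4}$$
*and*
$$\sqrt{\widehat v_m}\le\sqrt{v_m(P)}+\sqrt{\frac{2\bar kL}N}.\tag{5}$$
*Inequality (4) remains valid when $m$ and $n$ are chosen from the data.*

**Example 3.1.** If $\sigma_j=O(j^{-\beta})$ with $\beta>1$, then $n\asymp N^{1/\beta}$ points with convex weights retain the $O(N^{-1/2})$ accuracy of the whole sample. A squared error bound of order $v_n$ certifies this only for $n\asymp N^{1/(\beta-1)}$.

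### 3.1 Computability

For $N\ge n$, the construction is deterministic and uses only the Gram matrix. It performs one eigendecomposition of size $N$, followed by at most $N$ rounding steps. Each step solves an eigenvalue problem of size at most $n$. Counting a problem of size $r$ as $O(r^3)$ operations, the total is $O(N^3+Nn^3)$. Any subspace, such as a Nyström subspace, can replace the principal one. The bound then involves the residual variance of that subspace.

## 4 Rates with Equal Weights

To obtain equal weights, the last fractional weights must also be rounded. We do this in stages, releasing half of the constraints at each stage.

**Theorem 4.1 (Equal weights).** *Let $k$ be bounded and $B\subset\mathcal X$ measurable. For every $P$, the infimum over equal-weight $n$-point rules satisfies*
$$\inf_Q\mathrm{MMD}^2(Q,P)\le\frac8{n^2}\sum_{m=0}^{n-1}D_m(B)+\frac{2\bar k\,P(B^c)}n+\frac{8\bar k}{n^2}.$$
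*The last two terms can be omitted if $P(B)=1$. If $P$ is finitely supported, a rule with nodes in its support satisfies the bound.*

**Theorem 4.2 (Lower bound for equal weights).** *For every bounded kernel,*
$$n^2E_n^{\rm eq}\ge\max\Big\{\frac{D_0}2,\ \max_{1\le m\le n}\frac{mD_{8m}}8\Big\}.$$
*Consequently,*
$$\frac1{80+64\log n}\sum_{m<n}D_m\le n^2E_n^{\rm eq}\le8\sum_{m<n}D_m.$$

**Remark 4.1.** The two theorems agree up to constants when $\sum_mD_m<\infty$, and when $D_m\asymp m^{-a}$ with $0<a<1$. In borderline cases such as $D_m\asymp1/m$, a logarithmic gap remains. For sufficiently smooth kernels on bounded sets, an $O(1/n)$ bound on the MMD can also be extracted from vector balancing in ellipsoids (Banaszczyk, 1990).

## 5 Applications

### 5.1 Matérn and Gaussian Kernels

Suppose that $\mathcal H$ embeds continuously in the Sobolev space $H^s(\mathbb R^d)$, with $s>d/2$. A Matérn kernel of order $\nu$ has this property with $s=\nu+d/2$. A Gaussian kernel has it for every $s$.

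**Corollary 5.1.** *For $n\ge3$, the following MMD bounds are attainable, with constants that do not depend on $P$.*

*(i) If $P$ is supported in $[-1,1]^d$, convex rules attain $O(n^{-s/d})$. Equal-weight rules attain $O(n^{-s/d})$ for $s<d$, $O(\sqrt{\log n}/n)$ for $s=d$, and $O(1/n)$ for $s>d$.*

*(ii) Let $s>d$ and $\rho>0$. Equal-weight rules attain*
$$O\big(n^{-1+\frac d{2(\rho+d)}}\big)\ \text{ if }\mathbb E|X|^\rho\le1,\qquad O\big((\log n)^{d/4}/n\big)\ \text{ if }\mathbb Ee^{|X|^2}\le2.$$
*For Gaussian kernels and Matérn kernels with $s>d$, both rates in (ii) are optimal over these classes among equal-weight rules with nodes in the support of $P$.*

For Matérn kernels, $n^{-s/d}$ cannot be improved even for uniform $P$, signed weights and arbitrary nodes (Novak, 1988).

### 5.2 Unbiased Integration

A randomized rule can control each integrand separately. The next theorem gives convex weights the variance reduction usually obtained from control variates. It is the quadrature counterpart of the rounding theorem of Bansal (2019).

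**Theorem 5.1.** *Let $P$ be finitely supported, and let $U\subset L^2(P)$ contain the constants and have dimension at most $q<n$. There is a random convex $n$-point rule $Q$, exact on $U$, such that for every $f$,*
$$\mathbb E\,Qf=Pf,\qquad \operatorname{Var}(Qf)\le\frac{\operatorname{dist}_{L^2(P)}(f,U)^2}{(\sqrt n-\sqrt q)^2}.$$

If $U$ is spanned by the constants and the $m$ leading principal directions, the variance is at most $\sigma_{m+1}\|f\|^2/(\sqrt n-\sqrt{m+1})^2$ for all $f\in\mathcal H$.

## 6 Proofs

A coordinate of a vector in $[0,1]^N$ is called *fractional* if it lies in $(0,1)$.

### 6.1 Two Rounding Lemmas

**Lemma 6.1.** *Let $A\in\mathbb R^{q\times N}$, $b\in\mathbb R^N$, $y\in[0,1]^N$, and let $G\in\mathbb R^{N\times N}$ be positive semidefinite. Let $F\ge q$ be an integer and $c=(F+1)/(F+1-q)$. There is $z\in[0,1]^N$ with $Az=Ay$ and at most $F$ fractional coordinates, which agrees with $y$ wherever $y$ is not fractional, such that*
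$$(z-y)^\top G(z-y)+b^\top(z-y)\le c\sum_iG_{ii}\,y_i(1-y_i).$$

*Proof.* Consider the potential
$$\Phi(z)=(z-y)^\top G(z-y)+b^\top(z-y)+c\sum_iG_{ii}\,z_i(1-z_i).$$
Start from $z=y$. If $z$ has more than $F$ fractional coordinates, select a set $S$ of $F+1$ of them. The space $W$ of vectors supported on $S$ and annihilated by $A$ has dimension at least $p=F+1-q\ge1$. We claim that some nonzero $u\in W$ satisfies
$$u^\top Gu\le c\sum_iG_{ii}u_i^2.\tag{6}$$

If the right side vanishes for some nonzero $u\in W$, then $u$ is supported on zero rows of $G$, and (6) holds. Otherwise, let $\Delta$ be the diagonal part of $G$ on $S$, and choose $u^1,\dots,u^p\in W$ such that the vectors $\Delta^{1/2}u^l$ are orthonormal. On $S$, write $G=\Delta^{1/2}C\Delta^{1/2}$, where $C$ is positive semidefinite with diagonal entries at most one. Then
$$\sum_{l=1}^p(u^l)^\top Gu^l\le\operatorname{Tr}C\le F+1=cp.$$
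One of the $u^l$ therefore satisfies (6).

By (6), the quadratic $t\mapsto\Phi(z+tu)$ is concave. The set of $t$ with $z+tu\in[0,1]^N$ is a compact interval with $0$ in its interior. At one of its endpoints, the potential is at most $\Phi(z)$. Moving there preserves $Az$ and reduces the number of fractional coordinates.

After at most $N$ moves, at most $F$ fractional coordinates remain, and $\Phi(z)\le\Phi(y)$. The last term of $\Phi(z)$ is nonnegative, which gives the result. ∎

**Lemma 6.2.** *Let $x_1,\dots,x_N\in\mathcal X$, $y\in[0,1]^N$ and $e,a\in\mathcal H$. Let $\dim V\le m$ and $F\ge m+1$. There is $z\in[0,1]^N$ with $\sum z_i=\sum y_i$ and at most $F$ fractional coordinates, which agrees with $y$ wherever $y$ is not fractional, such that*
$$\Big\|e+\sum_i(z_i-y_i)\phi(x_i)\Big\|^2\le\|e\|^2+\frac{F+1}{F-m}\sum_iy_i(1-y_i)\big\|\Pi_V^\perp(\phi(x_i)-a)\big\|^2.$$

*Proof.* Put $\psi_i=\Pi_V^\perp(\phi(x_i)-a)$. Preserving $\sum z_i$ and the projection of $\sum z_i\phi(x_i)$ on $V$ takes at most $q=m+1$ linear constraints. Under these constraints,
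$$\sum_i(z_i-y_i)\phi(x_i)=\sum_i(z_i-y_i)\psi_i.$$
Apply Lemma 6.1 with $G_{ij}=\langle\psi_i,\psi_j\rangle$ and $b_i=2\langle e,\psi_i\rangle$. ∎

### 6.2 Proof of Theorem 2.1

Put
$$q=m+1,\qquad F=\lceil\sqrt{qn}\,\rceil-1,\qquad M=n+1-F,\qquad c=\frac{F+1}{F+1-q}.$$
Since $q<n$, we have $q\le F<n$. Also $c\le(1-\sqrt{q/n})^{-1}$ and $M\ge n(1-\sqrt{q/n})$, so
$$\frac cM\le\frac1{(\sqrt n-\sqrt q)^2}.\tag{7}$$

First let $P=\sum_ip_i\delta_{x_i}$ be finitely supported. After splitting atoms into copies, we may assume that $y_i=Mp_i\le1$. Apply Lemma 6.2 with $e=0$ and with $(a,V)$ attaining (2). Set $Q=M^{-1}\sum_iz_i\delta_{x_i}$, which is a probability measure.

If $z$ has no fractional coordinate, $Q$ has at most $M\le n$ nodes. Otherwise at most $M-1$ coordinates equal one, so $Q$ has at most $M-1+F=n$ nodes. Finally,
$$\mathrm{MMD}^2(Q,P)\le\frac c{M^2}\sum_iMp_i\big\|\Pi_V^\perp(\phi(x_i)-a)\big\|^2=\frac cM\,v_m(P).$$
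Together with (7), this proves (3).

For general $P$, let $(a,V)$ attain (2) and draw an iid sequence from $P$. By the strong law of large numbers, almost surely $\mu_{P_N}\to\mu_P$ and
$$v_m(P_N)\le\frac1N\sum_{i=1}^N\big\|\Pi_V^\perp(\phi(X_i)-a)\big\|^2\longrightarrow v_m(P).\tag{8}$$
Apply the finite case to $P_N$ and let $N\to\infty$. ∎

### 6.3 Proof of Theorem 2.2

Let $\mathcal X=\prod_{l\ge1}\{1,\dots,2^l\}$, and let $P$ be the product of the uniform distributions. Put $\omega_l=2^l\tau_{2^{l+1}}$ and $\Omega=\sum_l\omega_l\le\sum_j\tau_j$. Define
$$k(x,x')=\Omega+\sum_{l\ge1}\omega_l\mathbf 1\{x_l=x_l'\}.$$
By independence, the covariance is block diagonal. Block $l$ has eigenvalue $\tau_{2^{l+1}}$ with multiplicity $2^l-1$. When the blocks are listed in order, these eigenvalues have indices at most $2^{l+1}$. Hence $\sigma_j\le\tau_j$.

Let $Q$ be a signed $n$-point rule with total mass $\theta$. Its $l$-th marginal $w$ has at most $n$ nonzero entries, so $|w|^2\ge\theta^2/n$. If $2^l\ge2n$, the squared Euclidean distance from $w$ to the uniform vector is
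$$|w|^2+2^{-l}\big((1-\theta)^2-\theta^2\big)\ge\frac{\theta^2}{2n}.$$
Writing $\Omega_n=\sum_{2^l\ge2n}\omega_l\le\Omega$, we obtain
$$\mathrm{MMD}^2(Q,P)\ge\Omega(1-\theta)^2+\frac{\Omega_n\theta^2}{2n}\ge\frac{\Omega_n}{4n}.$$
Now $\omega_l\ge\frac12\sum_{2^{l+1}<j\le2^{l+2}}\tau_j$, and the first $l$ with $2^l\ge2n$ satisfies $2^{l+1}<8n$. Therefore $\Omega_n\ge\frac12\sum_{j>8n}\tau_j$. ∎

### 6.4 Proof of Theorem 2.3

**Lemma 6.3.** *If $0<t<D_{8n}$, there are distinct points $x_1,\dots,x_{2n}$ such that*
$$\Big\|\sum_{i=1}^{2n}\alpha_i\phi(x_i)\Big\|^2\ge\frac t4|\alpha|^2\qquad\text{for all }\alpha\in\mathbb R^{2n}.$$

*Proof.* The residual variance is continuous in the weights of a measure on a fixed finite set. Hence there is a list $x_1,\dots,x_N$, possibly with repetitions, whose uniform measure has $v_{8n}>t$. Let $\lambda_j$ be the eigenvalues of $C=N^{-1}\sum_i\phi(x_i)\otimes\phi(x_i)$, in decreasing order. This operator dominates the covariance, so $\sum_{j>8n}\lambda_j>t$.

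Set $\theta=t/(8n)$. Then $\sum_j\min(\lambda_j,\theta)\ge t$. Indeed, if $\lambda_{8n}\ge\theta$, the first $8n$ terms sum to $t$. Otherwise the truncation leaves the terms with $j>8n$ unchanged.

Let $T$ be a contraction, diagonal in the eigenbasis of $C$, such that $TCT$ has eigenvalues $\min(\lambda_j,\theta)$. The matrix $Y$ with columns $T\phi(x_i)$ satisfies $\|Y\|_F^2\ge Nt$ and $\|Y\|_{\rm op}^2\le N\theta$. Theorem A.2 with $\varepsilon=1/2$ selects $2n$ columns whose Gram matrix is at least $(t/4)I$. These columns are linearly independent, so the points are distinct. Since $T$ is a contraction, the same lower bound holds for the vectors $\phi(x_i)$. ∎

Let $P$ be uniform on the points of Lemma 6.3. A signed $n$-point rule with nodes in this set omits at least $n$ of them, each of mass $1/(2n)$. Its squared error is therefore at least $(t/4)\cdot n/(4n^2)$. Letting $t\uparrow D_{8n}$ gives $E_n^{\rm sgn}\ge D_{8n}/(16n)$. This bound is trivial if $D_{8n}=0$.

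Convex rules are signed rules, so $E_n^{\rm sgn}\le E_n^{\rm cvx}$. Theorem 2.1 with $4n$ nodes and $m=n-1$ gives $E_{4n}^{\rm cvx}\le D_{n-1}/n$. Finally,
$$E_{64n}^{\rm cvx}\le\frac{D_{16n-1}}{16n}\le\frac{D_{8n}}{16n}\le E_n^{\rm sgn}.\qquad∎$$

### 6.5 Proof of Theorem 3.1

Write $v=v_0(P)$. By Theorem A.1, with probability at least $1-\delta/2$,
$$\mathrm{MMD}(P_N,P)\le\sqrt{\frac{2vL}N}+\frac{4\sqrt{\bar k}\,L}{3N}.\tag{9}$$

The variable $h=\frac12\|\phi(X_1)-\phi(X_2)\|^2$ lies in $[0,2\bar k]$ and has mean $v$. Its second moment is thus bounded by its mean through $\mathbb Eh^2\le2\bar kv$. Since $e^{-u}\le1-u+u^2/2$ for $u\ge0$,
$$\mathbb Ee^{\lambda(v-h)}\le e^{\lambda^2\bar kv}\qquad(\lambda\ge0).$$
As in Hoeffding (1963), $\widehat v$ is an average, over permutations of the sample, of means of $r=\lfloor N/2\rfloor$ independent copies of $h$. Jensen's inequality and Chernoff's bound give $v\le\widehat v+2\sqrt{\bar kvL/r}$ with probability at least $1-\delta/4$. Since $r\ge N/3$, on this event
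$$\sqrt v\le\sqrt{\widehat v}+2\sqrt{3\bar kL/N}.\tag{10}$$
Combine (9), (10) and Theorem 2.1 for $P_N$, and use $2\sqrt6+4/3<7$. This proves (4), on an event that does not depend on $m$ or $n$.

For (5), use the inequality in (8) with $a=\mu_P$. The summands lie in $[0,4\bar k]$, have mean $v_m$, and have variance at most $4\bar kv_m$. By the scalar Bernstein inequality, with probability at least $1-\delta/4$,
$$\widehat v_m\le v_m+\sqrt{\frac{8\bar kv_mL}N}+\frac{4\bar kL}{3N}\le\Big(\sqrt{v_m}+\sqrt{\frac{2\bar kL}N}\Big)^2.$$
A union bound completes the proof. ∎

### 6.6 Proof of Theorem 4.1

Let $P=\sum_ip_i\delta_{x_i}$, with atoms split so that $y_i=np_i\le1$. Put
$$e(z)=\sum_i(z_i-y_i)\phi(x_i),\qquad W(z)=\sum_iz_i(1-z_i).$$
Suppose that $\sum z_i=n$ and that all fractional coordinates of $z$ correspond to points of a set $B'$. Apply Lemma 6.2 to $z$, with $e=e(z)$ and $F=2m+1$. Choose $(a,V)$ optimal for the probability measure with weights proportional to $z_i(1-z_i)$; if $W(z)=0$, leave $z$ unchanged. We obtain $z'$ with the same sum and at most $2m+1$ fractional coordinates, all in $B'$, such that
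$$\|e(z')\|^2\le\|e(z)\|^2+2W(z)D_m(B').\tag{11}$$

Let $2^J\le n<2^{J+1}$, and apply (11) with $m=2^j-1$ for $j=J,J-1,\dots,0$. Before stage $J$, we have $W\le n<2^{J+1}$. Before stage $j<J$, there are fewer than $2^{j+2}$ fractional coordinates, so $W\le2^j$. As $D_m(B')$ is nonincreasing in $m$, the total increase of $\|e\|^2$ is at most
$$4\sum_{j=0}^J2^jD_{2^j-1}(B')\le8\sum_{m<n}D_m(B').\tag{12}$$
After stage $0$, at most one coordinate is fractional. Since the sum is an integer, none is. The final vector defines an equal-weight $n$-point rule with error $\|e\|/n$.

If $P(B)=1$, start from $z=y$ and take $B'=B$. Otherwise, first apply Lemma 6.2 to the coordinates outside $B$, with $m=0$, $F=1$ and $a=e=0$. This gives $\|e\|^2\le2n\bar kP(B^c)$ and leaves at most one fractional coordinate outside $B$. If there is one, add its point $x_*$ to $B$ to form $B'$.

An affine subspace can be enlarged by one dimension to contain $\phi(x_*)$. Hence $D_m(B')\le D_{m-1}(B)$ for $m\ge1$, while $D_0(B')\le\bar k$. Substituting in (12) proves the bound for finitely supported $P$.

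For general $P$, apply this bound to $P_N$ and use $\mu_{P_N}\to\mu_P$ and $P_N(B^c)\to P(B^c)$. ∎

### 6.7 Proof of Theorem 4.2

Fix $1\le m\le n$ and $0<t<D_{8m}$, and take $2m$ points from Lemma 6.3. Give mass $(n-m+\frac12)/n$ to the first point and $1/(2n)$ to each of the others. An equal-weight rule on these points assigns masses in $n^{-1}\mathbb Z$, so it errs by at least $1/(2n)$ at every point. Therefore
$$E_n^{\rm eq}\ge\frac t4\cdot\frac{2m}{4n^2}=\frac{mt}{8n^2}.$$
Let $t\uparrow D_{8m}$.

Next, placing masses $1/(2n)$ and $1-1/(2n)$ on two points $x,x'$ gives $E_n^{\rm eq}\ge\|\phi(x)-\phi(x')\|^2/(4n^2)$. Since $D_0\le\frac12\sup_{x,x'}\|\phi(x)-\phi(x')\|^2$, we get $n^2E_n^{\rm eq}\ge D_0/2$. Finally,
$$\sum_{m<n}D_m\le8D_0+8\sum_{i=1}^nD_{8i}\le\Big(16+64\sum_{i=1}^n\frac1i\Big)n^2E_n^{\rm eq}\le(80+64\log n)\,n^2E_n^{\rm eq}.$$
The upper bound is Theorem 4.1 with $B=\mathcal X$. ∎

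### 6.8 Proof of Corollary 5.1

The kernel is bounded by the Sobolev embedding. Let $B=[-R,R]^d$ with $R\ge1$, and divide $B$ into cubes of side $h\le1$. On each cube, consider the moments of $f\in\mathcal H$ against polynomials of degree less than $s$. Let $V$ be spanned by the representers of these functionals, so that $\dim V\lesssim(R/h)^d$. By Theorem A.3, for $x\in B$,
$$\operatorname{dist}(\phi(x),V)=\sup\{f(x):f\perp V,\ \|f\|\le1\}\lesssim h^{s-d/2}.$$
Choose $h$ of order $Rm^{-1/d}$ when $m$ exceeds a sufficiently large constant times $R^d$. For smaller $m$, take $V=\{0\}$. Then every $P$ supported in $B$ satisfies
$$v_m(P)\lesssim(1+m/R^d)^{1-2s/d},$$
and the same bound holds for $D_m(B)$. Part (i) follows from Theorems 2.1 and 4.1 with $R=1$.

For $s>d$, summation gives $\sum_mD_m(B)\lesssim R^d$. Theorem 4.1 then yields
$$n^2\inf_Q\mathrm{MMD}^2(Q,P)\lesssim R^d+nP(|X|>R).$$
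Apply Markov's inequality with $R=n^{1/(\rho+d)}$ or $R=\sqrt{\log n}$ to obtain (ii).

For optimality, Gaussian and Matérn kernels are translation invariant and decay at least exponentially. We may therefore choose a lattice $\eta\mathbb Z^d$ with $\sum_{z\ne0}|k(0,z)|\le k(0,0)/2$. All Gram matrices on this lattice are at least $\frac12k(0,0)I$.

Take the $2m$ lattice points nearest the origin, with $m\le n$. They lie within distance $Cm^{1/d}$ of the origin. Assign masses as in Section 6.7, with the large mass at the origin. Every equal-weight rule on these points has squared error at least $k(0,0)\,m/(4n^2)$. Moreover,
$$\mathbb E|X|^\rho\le\frac mn(Cm^{1/d})^\rho,\qquad \mathbb Ee^{|X|^2}\le1+\frac mn e^{C^2m^{2/d}}.$$
For small $c>0$ and large $n$, the respective moment conditions hold with $m=\lfloor cn^{d/(\rho+d)}\rfloor$ and $m=\lfloor c(\log n)^{d/2}\rfloor$. These choices match (ii). ∎

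### 6.9 Proof of Theorem 5.1

Define $F,M,c$ and $y=Mp$ as in Section 6.2. Let the $q$ rows of $A$ be the values at the atoms of a spanning set of $U$. Let $\mathcal Z$ be the compact set of $z\in[0,1]^N$ with $Az=Ay$ and at most $F$ fractional coordinates. As in Section 6.2, each $z\in\mathcal Z$ defines a convex $n$-point rule, and this rule is exact on $U$.

We claim that the convex hull of
$$\{(z-y,\ (z-y)(z-y)^\top):z\in\mathcal Z\}$$
meets the closed convex set $\{(0,S):S\preceq c\operatorname{diag}(y)\}$. If it did not, strict separation would give a vector $b$ and a symmetric matrix $G$ such that, for all $z\in\mathcal Z$,
$$b^\top(z-y)+(z-y)^\top G(z-y)>\sup_{S\preceq c\operatorname{diag}(y)}\operatorname{Tr}(GS).$$
Finiteness of the supremum forces $G\succeq0$. The supremum then equals $c\sum_iG_{ii}y_i$, which contradicts Lemma 6.1.

There is thus a random $z\in\mathcal Z$ with mean $y$ and covariance at most $c\operatorname{diag}(y)$. The corresponding rule is unbiased. If $g$ is the component of $f$ orthogonal to $U$ in $L^2(P)$, then
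$$\operatorname{Var}(Qf)=\operatorname{Var}(Qg)\le\frac c{M^2}\sum_iy_ig(x_i)^2=\frac cM\,Pg^2.$$
Conclude with (7). ∎

## A Tools from the Literature

**Theorem A.1** (Wolfer and Alquier, 2022, Theorem 2.1, from the inequality of Pinelis and Sakhanenko, 1986). *If $k$ is bounded and $\mathcal H$ is separable, then for an iid sample of size $N$, with probability at least $1-\delta$,*
$$\mathrm{MMD}(P_N,P)\le\sqrt{\frac{2v_0(P)\log(2/\delta)}N}+\frac{4\sqrt{\bar k}\log(2/\delta)}{3N}.$$

**Theorem A.2** (Spielman and Srivastava, 2012). *Let $Y$ be a nonzero real matrix with columns $Y_1,\dots,Y_N$, and let $0<\varepsilon<1$. There is a set $S$ of at least $\lfloor\varepsilon^2\|Y\|_F^2/\|Y\|_{\rm op}^2\rfloor$ indices such that, for all real $(\alpha_i)_{i\in S}$,*
$$\Big\|\sum_{i\in S}\alpha_iY_i\Big\|^2\ge(1-\varepsilon)^2\frac{\|Y\|_F^2}N\sum_{i\in S}\alpha_i^2.$$

**Theorem A.3** (Bramble–Hilbert lemma, Dupont and Scott, 1980, combined with the Sobolev embedding and scaling). *Let $s>d/2$, and let $K\subset\mathbb R^d$ be a cube of side $h\le1$. If $f\in H^s(\mathbb R^d)$ is orthogonal in $L^2(K)$ to all polynomials of degree less than $s$, then*
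$$\sup_K|f|\le C_{s,d}\,h^{s-d/2}\|f\|_{H^s(\mathbb R^d)}.$$
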